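\documentclass[envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\col}{\mathrm{col}}
\spnewtheorem{conj}[theorem]{Conjecture}{\bfseries}{\itshape}

\begin{document}

\title{On recognizing $2$-level polytopes \\ and their slack matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A polytope is $2$-level when it has a slack matrix with entries in $\{0,1\}$. Aprile, Cevallos and Faenza pointed out that these matrices lack a structure theory like that of totally unimodular matrices, and it was later conjectured that they can be recognized in polynomial time. We disprove this conjecture under the Exponential Time Hypothesis. From a $3$-CNF formula with $m$ clauses we compute, in time $2^{O(\sqrt m\log m)}$, a $0/1$ matrix that is a slack matrix if and only if the formula is unsatisfiable. Under the same hypothesis, the facets of a $2$-level polytope cannot be listed from its vertices in output-polynomial time. We also prove that deciding whether a polytope is $2$-level is coNP-complete, whether it is given by $0/1$ vertices or by inequalities. All these results come from one new family of $2$-level polytopes. Each member is described by an explicit list of inequalities, together with one facet for every satisfying assignment of a given formula.
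\end{abstract}

\section{Introduction}\label{sec:intro}

A polytope is \emph{$2$-level} if every facet-defining affine function takes just two values on its vertices. After scaling, this says that the polytope has a slack matrix with entries in $\{0,1\}$. The same polytopes are known as compressed polytopes in algebraic statistics~\cite{Sullivant}, and as polytopes of theta rank $1$ in semidefinite optimization~\cite{GPT}. Examples include Birkhoff, Hanner and order polytopes, stable matching polytopes, and stable set polytopes of perfect graphs.

Aprile, Cevallos and Faenza~\cite{ACF} studied many of these families and found a well-behaved combinatorial structure behind each of them. They asked for an understanding of the whole class. In particular, they noted the absence of a theory of its slack matrices comparable to the theory of totally unimodular matrices. Two of the other questions they discussed have since been answered. Kupavskii and Weltge~\cite{KW} proved that the product of the numbers of vertices and facets of a $2$-level $d$-polytope is at most $d2^{d+1}$. Fiorini, Macchia and Pashkovich~\cite{FMP} proved that there are at most $2^{O(d^2\,\mathrm{polylog}\, d)}$ such polytopes up to affine equivalence.

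A natural test for a structure theory is whether it leads to a recognition algorithm. Totally unimodular matrices can be recognized in polynomial time through Seymour's decomposition theorem~\cite{Seymour}, and perfect graphs can be recognized in polynomial time as well~\cite{CCLSV}. Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia conjectured the same for $2$-level polytopes.

\begin{conj}[{\cite[Conjecture 3]{ACFFHM}}]\label{conj:main}
It can be decided in polynomial time whether a given $0/1$ matrix is the slack matrix of a polytope.
\end{conj}

The input here is generous, since it lists all the alleged vertices and all the alleged facets. The conjecture was supported in~\cite{ACFFHM} by polynomial-time algorithms for the slack matrices of $2$-level matroid base polytopes and of stable set polytopes of perfect graphs.

\medskip

\noindent{\bf Our contributions.} We show that $2$-level polytopes are rich enough to encode satisfiability.

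\begin{itemize}
\item[$\bullet$] We reduce $3$-SAT with $m$ clauses to the complement of the problem in Conjecture~\ref{conj:main}, in time $2^{O(\sqrt m\log m)}$ (Theorem~\ref{thr:slack}). Hence the conjecture is false unless $3$-SAT can be solved within that time. Under the Exponential Time Hypothesis (ETH), matrices with $N$ entries cannot even be recognized in time $N^{o(\log N/(\log\log N)^2)}$.

\item[$\bullet$] We prove the same lower bound for listing the facets of a $2$-level polytope given by its $0/1$ vertices, where $N$ is now the size of input and output together (Theorem~\ref{thr:hull}). In the opposite direction, the vertices of a $0/1$ polytope can be listed from its inequalities in output-polynomial time~\cite{BL}. So, under ETH, the two directions have different complexity.

\item[$\bullet$] We prove that deciding whether a polytope is $2$-level is coNP-complete, both when it is given by $0/1$ vertices (Theorem~\ref{thr:V}) and when it is given by inequalities (Theorem~\ref{thr:H}). Unless $\mathrm{NP}=\mathrm{coNP}$, no decomposition theorem can therefore supply efficiently checkable proofs of $2$-levelness from either description.
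\end{itemize}

All three follow from Theorem~\ref{thr:description}, which gives the complete linear description of a $2$-level polytope $P_\varphi$ associated with a formula $\varphi$. The starting point is the stable set polytope of a complete multipartite graph with one part $\{x,\bar x\}$ for each variable $x$. Its clique inequalities are indexed by the truth assignments. We lift it so that such an inequality remains necessary only if its assignment satisfies $\varphi$. The main task is to do this with few vertices and few other facets, while keeping every slack in $\{0,1\}$. The construction has two parameters that trade vertices against facets. Balancing them gives the first two results, and the two extreme settings give the third.

\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:basics} fixes the notation and collects some elementary facts. In Section~\ref{sec:construction} we construct $P_\varphi$ and determine its linear description. Section~\ref{sec:slack} contains the lower bounds for slack matrices and convex hulls, and Section~\ref{sec:one} the coNP-completeness results. Section~\ref{sec:conclusion} discusses the scope of the results.

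\medskip

\noindent{\bf Related work.} Gouveia et al.~\cite{GGKPRT} characterized slack matrices. They showed that recognizing them is equivalent to \emph{polytope verification}: deciding whether a list of points and a list of inequalities define the same polytope. That problem is in turn equivalent to output-polynomial vertex or facet enumeration~\cite{ABS}, and its complexity is listed as open in~\cite{KP}. Slack matrix recognition is also a subroutine in the enumeration of $2$-level polytopes~\cite{BFFFMP}.

Several neighboring problems are known to be hard. Containment of a polytope given by inequalities in a polytope given by points is coNP-complete~\cite{FO}, and integrality of a polyhedron is coNP-hard~\cite{PY}. Khachiyan et al.~\cite{KBBEG} proved that it is NP-hard to decide whether a list of vertices of a polyhedron can be extended. Their polyhedra are unbounded and the extreme rays are not part of the list, so their result does not apply to slack matrices.

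The closest result in spirit is due to Kobayashi, Kurita and Wasa~\cite{KKW}. By a subexponential-time reduction from $3$-SAT, they show that hypergraph dualization has no output-polynomial algorithm under ETH. Our reduction is of the same type, but does not use theirs. Cutting a formula into about $\sqrt m$ pieces of size about $\sqrt m$ is a familiar way to obtain quasi-polynomial lower bounds, in the vein of the birthday repetition of~\cite{AIM}. We are not aware of earlier hardness results for recognizing $2$-level polytopes.

\section{Basics}\label{sec:basics}

Let $I$ be a finite index set. For $J\subseteq I$ and $y\in\R^I$, we write $\chi^J$ for the characteristic vector of $J$ and $y(J)$ for $\sum_{i\in J}y_i$. The unit vectors are denoted by $e_i$. The symbol $[\,\cdot\,]$ around a statement equals $1$ if the statement holds and $0$ otherwise.

Let $P=\{y\in H: f_1(y)\geq0,\dots,f_p(y)\geq 0\}$ be a polytope, where $H$ is an affine space and the $f_i$ are affine functions. The corresponding \emph{slack matrix} has one column $(f_1(v),\dots,f_p(v))$ for each vertex $v$ of $P$. As in~\cite{ACFFHM}, redundant inequalities are allowed. We write $\col(S)$ for the set of columns of a matrix $S$. Part (i) below is the easy direction of the characterization in~\cite{GGKPRT}.

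\begin{lemma}\label{lem:basic}
Let $P$, $H$ and $f_1,\dots,f_p$ be as above.
\begin{enumerate}[(i)]
\item The slack matrix $S$ satisfies $\conv(\col(S))=\aff(\col(S))\cap\R^p_+$.
\item If $P=\conv(V)$ and every $f_i$ takes values in $\{0,1\}$ on $V$, then $P$ is $2$-level and $V$ is its vertex set.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f=(f_1,\dots,f_p)$ sends $P$ onto $\conv(\col(S))$ and $\aff(P)$ onto $\aff(\col(S))$. A point of $\aff(P)$ with nonnegative image lies in $P$. This gives (i).

For (ii), every facet is defined by some $f_i$, so $P$ is $2$-level. Since $P$ contains no line, $f$ is injective on $\aff(P)$. The points of $f(V)$ are $0/1$ vectors, so each is a vertex of $f(P)$. \qed
\end{proof}

A \emph{formula} $\varphi$ has a set $X$ of $n\geq 2$ variables, the set $L=\{x,\bar x:x\in X\}$ of literals, and a family $\C$ of $m\geq 1$ clauses. A clause is a non-empty set of literals containing no pair $x,\bar x$. A variable $x$ \emph{occurs} in a clause $c$ if $x\in c$ or $\bar x\in c$. For a truth assignment $\beta$, we let $F_\beta$ be the set of the $n$ literals that are false under $\beta$.

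We call $\varphi$ \emph{sparse} if $m\geq7$, each clause has at most three literals, and each variable occurs in at least one and at most three clauses. In this case $n\leq 3m$.

\begin{lemma}[\cite{Tovey}]\label{lem:sparse}
A $3$-CNF formula with $m$ clauses can be turned in polynomial time into an equisatisfiable sparse formula with $O(m)$ clauses.
\end{lemma}

\begin{proof}
Replace the $q\geq2$ occurrences of a variable by new variables $x_1,\dots,x_q$, and add the clauses $\{\bar x_i,x_{i+1}\}$, with indices modulo $q$. Do this for each variable that occurs more than once. If needed, pad with unit clauses on fresh variables. \qed
\end{proof}

By the sparsification lemma~\cite{IPZ}, ETH is equivalent to the following statement: for some $\delta>0$, no algorithm decides $3$-CNF formulas with $m$ clauses in time $O(2^{\delta m})$.

\section{$2$-Level Polytopes Coming from Formulas}\label{sec:construction}

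\subsection{Layouts and tokens}

A \emph{layout} of a formula $\varphi$ consists of:
\begin{itemize}
\item[$\bullet$] a partition $\G$ of $\C$ into non-empty \emph{groups}, such that no variable occurs in two clauses of the same group;
\item[$\bullet$] pairwise disjoint \emph{blocks} $B_1,\dots,B_r$ with union $X$, where $B_1=B_2=\emptyset$.
\end{itemize}
The two empty blocks will provide two distinguished vertices.

Fix a layout. For a group $G$, let $X_G$ be the set of variables that occur in its clauses. The \emph{labels} of $G$ are the elements of the disjoint union $\Lambda_G=X_G\cup\{1,\dots,r\}$. Each variable $x\in X$ receives one label of $G$:
$$\lambda_G(x)=\begin{cases} x & \text{if } x\in X_G,\\ i & \text{if } x\in B_i\setminus X_G.\end{cases}$$

A \emph{token} is a pair $(c,\lambda)$, where $c$ is a clause of some group $G$, $\lambda\in\Lambda_G$, and $\lambda$ is not a variable occurring in $c$. Let $T$ be the set of all tokens. Let $T_c$ be the set of tokens with first entry $c$; it contains $(c,1)$ and $(c,2)$. Let $T_{G,\lambda}$ be the set of tokens $(c,\lambda)$ with $c\in G$. Finally, for $x\in X$ and $t\in T$, put
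$$T_x=\bigcup_{G\in\G}T_{G,\lambda_G(x)},\qquad X_t=\{x\in X:t\in T_x\}.$$

\begin{lemma}\label{lem:tokens}
\begin{enumerate}[(i)]
\item $T_{G,\lambda}$ has one token of each clause of $G$, except that at most one clause has none.
\item $|T_x\cap T_c|$ equals $0$ if $x$ occurs in $c$, and $1$ otherwise. Hence the sets $X_t$, $t\in T_c$, are pairwise disjoint, and their union is the set of variables that do not occur in $c$.
\item Each $X_t$ is a single variable or a subset of a block.
\end{enumerate}
\end{lemma}

\begin{proof}
A clause $c\in G$ has no token with label $\lambda$ exactly when $\lambda$ is a variable occurring in $c$. By the definition of a layout, this happens for at most one $c\in G$, which gives (i). For (ii), the only possible element of $T_x\cap T_c$ is $(c,\lambda_G(x))$, and this is a token unless $x$ occurs in $c$. Part (iii) follows from the definition of $\lambda_G$. \qed
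\end{proof}

Two kinds of token sets will be used.
\begin{itemize}
\item[$\bullet$] A \emph{tiling} is a set $U\subseteq T$ that has exactly one token of each clause and that, for every group $G$, contains $T_{G,\lambda}$ for some $\lambda\in\Lambda_G$.
\item[$\bullet$] A \emph{selection} of a group $G$ is a set $Z$ formed by one token from $T_{G,\lambda}$ for each $\lambda\in\Lambda_G$. If some $T_{G,\lambda}$ is empty, then $G$ has no selection.
\end{itemize}

\subsection{The polytope and its slacks}

We work in $\R^I$, where $I$ is the disjoint union of $L$, $T$ and one more index $0$. Let $V$ be the set of the following points, and let $P_\varphi=\conv(V)$. The dependence on the layout is left implicit.

\begin{itemize}
\item[$\bullet$] \emph{Literal points.} For each $\ell\in L$, and each choice of a token $t_c\in T_c$ for every clause $c\ni\ell$, the point
$$e_\ell+\sum_{c\ni\ell}e_{t_c}.$$
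\item[$\bullet$] \emph{Variable points.} For each $x\in X$, the point
$$v^x=e_x+e_{\bar x}+e_0-\chi^{T_x}.$$
\item[$\bullet$] \emph{Tiling points.} For each tiling $U$, the point $\chi^U-e_0$.
\end{itemize}

Let $H\subseteq\R^I$ be the affine space defined by
\begin{align}
y(c)&=y_0+y(T_c) &&\text{for all } c\in\C,\label{eq:clause}\\
y(L)-y_0&=1.\label{eq:norm}
\end{align}
We have $V\subseteq H$. For literal and tiling points this is immediate, and for variable points it follows from Lemma~\ref{lem:tokens}(ii).

Consider the following four families of inequalities:
\begin{align}
y_k&\geq0 &&\text{for each literal } k\in L;\label{in:lit}\\
y_t+y(A)&\geq0 &&\text{for each } t\in T \text{ and each set } A \text{ formed by}\label{in:tok}\\
&&&\text{one literal of every variable in } X_t;\nonumber\\
y_0+y(Z)&\geq0 &&\text{for each selection } Z \text{ of each group};\label{in:sel}\\
y(F_\beta)-y_0&\geq0 &&\text{for each truth assignment } \beta.\label{in:ass}
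\end{align}
By \eqref{eq:norm}, inequality \eqref{in:ass} says that the literals true under $\beta$ have total weight at most $1$. These are the clique inequalities mentioned in the introduction.

\begin{lemma}\label{lem:slacks}
The left-hand sides of \eqref{in:lit}--\eqref{in:ass} take only the values $0$ and $1$ on $V$. Those of \eqref{in:tok}--\eqref{in:ass} vanish on all variable points.
\end{lemma}

\begin{proof}
The values are listed below, where $J=\{t_c:c\ni\ell\}$.
$$\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{8pt}
\begin{array}{c|ccc}
 & e_\ell+\chi^J & v^x & \chi^U-e_0\\ \hline
\eqref{in:lit} & [k=\ell] & [k\in\{x,\bar x\}] & 0\\
\eqref{in:tok} & [t\in J]+[\ell\in A] & 0 & [t\in U]\\
\eqref{in:sel} & |Z\cap J| & 0 & |Z\cap U|-1\\
\eqref{in:ass} & [\ell\in F_\beta] & 0 & 1
\end{array}$$

In the middle column, \eqref{in:tok} gives $0$ because $t\in T_x$ if and only if $A$ contains a literal of $x$. Next, \eqref{in:sel} gives $0$ because a selection of $G$ meets $T_x$ only in its single token from $T_{G,\lambda_G(x)}$. Finally, \eqref{in:ass} gives $0$ because $F_\beta$ contains exactly one of $x,\bar x$.

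Three entries remain to be checked. If $t\in J$, then the variable of $\ell$ occurs in the clause of $t$. By Lemma~\ref{lem:tokens}(ii) it is not in $X_t$, so $\ell\notin A$.

If $Z$ is a selection of $G$, then $|Z\cap J|\leq 1$, since at most one clause of $G$ contains $\ell$.

By Lemma~\ref{lem:tokens}(i), the tokens of $U$ on clauses of $G$ are those of some $T_{G,\lambda}$ and at most one more. Hence $|Z\cap U|\in\{1,2\}$. \qed
\end{proof}

\subsection{Linear description}

\begin{theorem}\label{thr:description}
For every formula $\varphi$ and every layout, $P_\varphi$ is a $2$-level polytope with vertex set $V$ and affine hull $H$. It is the set of points of $H$ that satisfy
\begin{itemize}
\item[$\bullet$] the inequalities \eqref{in:lit}, \eqref{in:tok} and \eqref{in:sel}, and
\item[$\bullet$] the inequalities \eqref{in:ass} for the assignments $\beta$ that satisfy $\varphi$.
\end{itemize}
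Moreover, for each satisfying assignment $\beta$, some point $y^\beta\in H$ violates the inequality of $\beta$ and no other inequality of this system. In particular, the satisfying assignments define pairwise distinct facets of $P_\varphi$.
\end{theorem}

The core of the proof is the next lemma, which decomposes an arbitrary valid inequality. We identify each of \eqref{in:lit}--\eqref{in:ass} with its coefficient vector. We write \eqref{eq:clause} as $h_c^\intercal y=0$, where
$$h_c=e_0+\chi^{T_c}-\chi^c.$$

\begin{lemma}\label{lem:decomposition}
Let $w\in\R^I$ satisfy $w^\intercal v\geq0$ for all $v\in V$. Then $w$ is the sum of a linear combination of the vectors $h_c$ and a nonnegative combination of the inequalities listed in Theorem~\ref{thr:description}.
\end{lemma}

\begin{proof}
We modify $w$ by adding multiples of the $h_c$ and subtracting nonnegative multiples of the listed inequalities, until we reach the zero vector.

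\smallskip
\emph{Step 1: making the token and literal entries nonnegative.} Adding multiples of the $h_c$ does not change the values $w^\intercal v$, $v\in V$. So we may assume that
\begin{equation}\label{eq:minzero}
\min_{t\in T_c}w_t=0\qquad\text{for all } c\in\C.
\end{equation}
For $\ell\in L$, take the literal point of $\ell$ that uses only tokens of weight zero. It shows that $w_\ell\geq0$. Hence only the entry $w_0$ can be negative.

\smallskip
\emph{Step 2: removing $w_0$.} We now bring $w$ to a vector satisfying
\begin{equation}\label{eq:target}
w\geq0,\qquad w_0=0,\qquad w_x+w_{\bar x}\geq w(T_x)\quad\text{for all } x\in X.
\end{equation}
Given $w_0=0$, the last condition reads $w^\intercal v^x\geq0$. By Lemma~\ref{lem:slacks}, subtracting inequalities \eqref{in:sel} or \eqref{in:ass} does not change $w^\intercal v^x$. So it suffices to reach $w\geq 0$ and $w_0=0$ using only these two families and the $h_c$. If $w_0=0$ already, there is nothing to do.

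\smallskip
Case $w_0>0$. For each group $G$, let $s_G=\min_{\lambda\in\Lambda_G}w(T_{G,\lambda})$. Take a minimizing set $T_{G,\lambda}$ in each group. If it misses a clause of $G$, add a token of weight zero for that clause, which exists by \eqref{eq:minzero}. The result is a tiling of weight $\sum_G s_G$, and its tiling point gives $\sum_G s_G\geq w_0$. Choose numbers $\alpha_G\in[0,s_G]$ with $\sum_G\alpha_G=w_0$.

Let $G$ be a group with $\alpha_G>0$. Then each $T_{G,\lambda}$ has positive weight. Draw a random selection $Z$ of $G$ by picking $t\in T_{G,\lambda}$ with probability $w_t/w(T_{G,\lambda})$, independently for the different labels. Subtract from $w$ the expectation of $\alpha_G(e_0+\chi^Z)$, which is a nonnegative combination of inequalities \eqref{in:sel}. The entry of a token $t\in T_{G,\lambda}$ decreases by
$$\alpha_G\,\frac{w_t}{w(T_{G,\lambda})}\leq w_t.$$
Different groups have disjoint sets of tokens. After doing this for all such groups, we have $w\geq0$ and $w_0=0$.

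\smallskip
Case $w_0<0$. Consider the vectors $\gamma\in\R_+^{\C}$ for which $w+\sum_c\gamma_ch_c$ is nonnegative on $L$ and nonpositive at the index $0$. They form a non-empty compact set, since $\sum_c\gamma_c\leq-w_0$. Choose one that maximizes $\sum_c\gamma_c$, and replace $w$ by $w+\sum_c\gamma_ch_c$. The token entries remain nonnegative. If now $w_0=0$, we are done.

Otherwise, let $\alpha=-w_0>0$. Every clause $c$ contains a literal of weight zero, for else $\gamma_c$ could be increased. The variable points give
$$w_x+w_{\bar x}\geq w(T_x)+\alpha\geq\alpha\qquad\text{for all } x\in X.$$
Draw a random assignment $\beta$, independently for the different variables, making the literal $\ell\in\{x,\bar x\}$ false with probability $w_\ell/(w_x+w_{\bar x})$. Literals of weight zero are true with probability $1$. Hence every assignment of positive probability satisfies $\varphi$.

Subtract from $w$ the expectation of $\alpha(\chi^{F_\beta}-e_0)$. This is a nonnegative combination of inequalities \eqref{in:ass} of satisfying assignments. The entry $w_0$ becomes zero, and the entry of $\ell$ decreases by $\alpha w_\ell/(w_x+w_{\bar x})\leq w_\ell$. So again $w\geq0$ and $w_0=0$.

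\smallskip
\emph{Step 3: removing the token entries.} Let $w$ satisfy \eqref{eq:target}. For $\ell\in\{x,\bar x\}$, put $p_\ell=w_\ell/(w_x+w_{\bar x})$, or $p_\ell=1/2$ if the denominator is zero. For each token $t$, the vector
$$q_t=e_t+\sum_{x\in X_t}(p_xe_x+p_{\bar x}e_{\bar x})$$
is a convex combination of inequalities \eqref{in:tok}. The vector $w-\sum_tw_tq_t$ vanishes on $T$ and at the index $0$. Its entry at $\ell\in\{x,\bar x\}$ is
$$w_\ell-p_\ell\,w(T_x)\geq w_\ell-p_\ell(w_x+w_{\bar x})=0.$$
Hence it is a nonnegative combination of inequalities \eqref{in:lit}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thr:description}]
By Lemma~\ref{lem:slacks}, $P_\varphi$ satisfies the system. Suppose that some $y\in H\setminus P_\varphi$ satisfies it too. Take an inequality that separates $y$ from $P_\varphi$, and use \eqref{eq:norm} to make it homogeneous. This gives a vector $w$ with $w^\intercal y<0$ and $w^\intercal v\geq 0$ for all $v\in V$, contradicting Lemma~\ref{lem:decomposition}. So the system describes $P_\varphi$. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:slacks}, $P_\varphi$ is $2$-level with vertex set $V$.

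Next we determine the affine hull. Let $w$ be orthogonal to all of $V$. After adding multiples of the $h_c$, we may assume \eqref{eq:minzero}. The literal points with tokens of weight zero give $w_\ell=0$ for all $\ell$. Changing one token in such a point gives $w_t=0$ for all $t$, because every clause contains a literal. A tiling point then gives $w_0=0$. Thus the linear span of $V$ is defined by \eqref{eq:clause}. As $V$ satisfies \eqref{eq:norm}, we get $\aff(V)=H$.

Finally, let $\beta$ satisfy $\varphi$. Define $z\in\R^I$ by $z_\ell=[\ell\notin F_\beta]$ for $\ell\in L$, $z_0=1$, and $z_{(c,1)}=z(c)-1$ for $c\in\C$, with all other token entries equal to zero. Each clause has a true literal, so $z\geq0$. Also, $z$ satisfies \eqref{eq:clause}, and $z(L)-z_0=n-1$. Hence
$$y^\beta=\frac{z}{n-1}\in H.$$
This point satisfies \eqref{in:lit}--\eqref{in:sel}, whose coefficients are nonnegative. For an assignment $\beta'$, the number $z(F_{\beta'})-z_0$ is the Hamming distance between $\beta$ and $\beta'$ minus one. It is negative only for $\beta'=\beta$. Since $P_\varphi$ is full-dimensional in $H$, an inequality that cannot be dropped from the system defines a facet, and no other inequality of the system defines the same facet. \qed
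\end{proof}

For $i=1,2$, the set $U_i=\{(c,i):c\in\C\}$ is a tiling. Let $a_i=\chi^{U_i}-e_0$ be the corresponding vertex.

\begin{corollary}\label{cor:twovertices}
The formula $\varphi$ is satisfiable if and only if some facet of $P_\varphi$ contains neither $a_1$ nor $a_2$.
\end{corollary}

\begin{proof}
We use the last column of the table in Lemma~\ref{lem:slacks}. Inequalities \eqref{in:lit} and \eqref{in:sel} are tight at both vertices. Each inequality \eqref{in:tok} is tight at one of them at least, because $U_1\cap U_2=\emptyset$. Inequalities \eqref{in:ass} are tight at neither. Now apply Theorem~\ref{thr:description}. \qed
\end{proof}

We also record $0/1$ coordinates for $P_\varphi$. For $t\in T$, let $A_t$ be the set of positive literals of the variables in $X_t$. Define
\begin{equation}\label{eq:pi}
\pi(y)=\Big((y_\ell)_{\ell\in L},\ (y_t+y(A_t))_{t\in T}\Big).
\end{equation}
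This map is injective on $H$: its value determines the literal entries, then the token entries, and then $y_0$ through \eqref{eq:norm}. By Lemma~\ref{lem:slacks}, $\pi(P_\varphi)$ is a $0/1$ polytope.

\subsection{Trading vertices against facets}

\begin{lemma}\label{lem:sizes}
Let $\varphi$ be sparse, and let $1\leq g,b\leq 3m$ be integers. Put $K=3g+\lceil n/b\rceil+2$. One can compute in polynomial time a layout with $k\leq m/g+7$ groups of at most $g$ clauses each, such that:
\begin{enumerate}[(i)]
\item $|T|\leq mK$;
\item $|V|\leq 2nK^3+n+K^{2k}$;
\item there are at most $2n+mK2^b+kg^K$ inequalities \eqref{in:lit}--\eqref{in:sel}.
\end{enumerate}
Each of the lists in (ii) and (iii) can be written down in time polynomial in $m$ and in the bound stated for it.
\end{lemma}

\begin{proof}
A clause shares a variable with at most six other clauses. Greedy coloring therefore splits $\C$ into at most seven classes, each consisting of clauses with pairwise disjoint sets of variables. Cut each class into as few groups of size at most $g$ as possible. Cut $X$ into $\lceil n/b\rceil$ blocks of size at most $b$, and add the two empty blocks.

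Each group has at most $K$ labels, which gives (i). A literal lies in at most three clauses, so it has at most $K^3$ literal points. A tiling is determined by one label and at most one further token in each group, so there are at most $K^{2k}$ tilings. This gives (ii).

By Lemma~\ref{lem:tokens}(iii), each token has at most $2^b$ inequalities \eqref{in:tok}. Each group has at most $g^K$ selections. This gives (iii). The lists are produced by running through these choices. \qed
\end{proof}

We use three settings of the parameters.
$$\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{8pt}
\begin{array}{c|cc}
\text{parameters} & \text{vertices} & \text{inequalities \eqref{in:lit}--\eqref{in:sel}}\\ \hline
g=b=\lceil\sqrt m\,\rceil & 2^{O(\sqrt m\log m)} & 2^{O(\sqrt m\log m)}\\
g=m,\ b=n & m^{O(1)} & 2^{O(m\log m)}\\
g=b=1 & 2^{O(m\log m)} & m^{O(1)}
\end{array}$$
In all three, $|I|$ is polynomial in $m$.

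\section{Slack Matrices and Convex Hulls}\label{sec:slack}

In this section we use the balanced setting $g=b=\lceil\sqrt m\,\rceil$.

\subsection{Slack matrices and Conjecture~\ref{conj:main}}

\begin{theorem}\label{thr:slack}
Given a $3$-CNF formula $\varphi$ with $m$ clauses, one can compute in time $2^{O(\sqrt m\log m)}$ a $0/1$ matrix $S$ such that:
\begin{enumerate}[(i)]
\item $S$ is the slack matrix of a polytope if and only if $\varphi$ is unsatisfiable;
\item $\conv(\col(S))$ is a $2$-level polytope, whether or not $\varphi$ is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sparse}, we may assume that $\varphi$ is sparse. Let $s(y)$ be the vector of the left-hand sides of \eqref{in:lit}--\eqref{in:sel} at $y$, and let $S$ have the columns $s(v)$, $v\in V$. By Lemma~\ref{lem:slacks} this is a $0/1$ matrix, and by Lemma~\ref{lem:sizes} it can be computed in the stated time.

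The coordinates of $s$ include those of the map $\pi$ in \eqref{eq:pi}, so $s$ is injective on $H$. Hence $\conv(\col(S))=s(P_\varphi)$ is affinely isomorphic to $P_\varphi$. This proves (ii).

If $\varphi$ is unsatisfiable, then $S$ is a slack matrix of $P_\varphi$ by Theorem~\ref{thr:description}. Suppose instead that $\beta$ satisfies $\varphi$. The vector $s(y^\beta)$ is nonnegative, and it lies in $s(H)=\aff(\col(S))$. It does not lie in $s(P_\varphi)$, because $y^\beta\notin P_\varphi$ and $s$ is injective on $H$. By Lemma~\ref{lem:basic}(i), $S$ is not the slack matrix of any polytope. \qed
\end{proof}

\begin{corollary}\label{cor:conj}
If Conjecture~\ref{conj:main} holds, then $3$-CNF formulas with $m$ clauses can be decided in time $2^{O(\sqrt m\log m)}$. Under ETH, no algorithm decides in time $N^{o(\log N/(\log\log N)^2)}$ whether a $0/1$ matrix with $N$ entries is the slack matrix of a polytope.
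\end{corollary}

\begin{proof}
The first statement is immediate. For the second, the function $(\log N/\log\log N)^2$ is eventually increasing, and it is $O(m)$ when $N\leq 2^{O(\sqrt m\log m)}$. So such an algorithm would decide $3$-SAT in time $2^{o(m)}$. \qed
\end{proof}

Refuting the conjecture thus needs much less than ETH. It is enough that, for some $\varepsilon>0$, $3$-SAT cannot be solved in time $2^{O(m^{1/2+\varepsilon})}$.

\subsection{Listing the facets of a $2$-level polytope}

\begin{theorem}\label{thr:hull}
Consider the problem of listing the facets of $\conv(W)$, given a set $W\subseteq\{0,1\}^d$ whose convex hull is promised to be $2$-level. Let $N$ be the sum of $d$, $|W|$ and the number of facets.

If this problem can be solved in time polynomial in $N$, then $3$-CNF formulas with $m$ clauses can be decided in time $2^{O(\sqrt m\log m)}$. Under ETH, it cannot be solved in time $N^{o(\log N/(\log\log N)^2)}$.
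\end{theorem}

\begin{proof}
Let $\varphi$ be sparse, and let $W=\pi(V)$. The promise holds by Theorem~\ref{thr:description}. Let $N_0=2^{O(\sqrt m\log m)}$ be the sum of $d$, $|W|$ and the number of inequalities \eqref{in:lit}--\eqref{in:sel}. If $\varphi$ is unsatisfiable, then $N\leq N_0$.

Run the listing algorithm on $W$ for as many steps as it may need on instances with $N\leq N_0$. If it has not stopped, then $\varphi$ is satisfiable. If it has stopped, check whether some listed facet contains neither $\pi(a_1)$ nor $\pi(a_2)$. By Corollary~\ref{cor:twovertices}, this decides $\varphi$.

For a polynomial algorithm, the total time is $2^{O(\sqrt m\log m)}$. For an algorithm as in the second statement, and any fixed $\delta>0$, the calculation in Corollary~\ref{cor:conj} shows that $O(2^{\delta m})$ steps suffice. This contradicts ETH. \qed
\end{proof}

\section{Polytopes Given by a Single Description}\label{sec:one}

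When only the vertices or only the inequalities are part of the input, the other list is allowed to be long. The two extreme settings of Lemma~\ref{lem:sizes} then give polynomial-time reductions.

\subsection{Polytopes given by vertices}

The polytope $P_\varphi$ is always $2$-level. We add two points to it, in one more dimension, so that the facets of satisfying assignments acquire a third level.

\begin{lemma}\label{lem:twopoints}
Let $P$ be a $2$-level polytope with distinct vertices $a_1,a_2$, and let
$$P'=\conv\big((P\times\{0\})\cup\{(a_1,1),(a_2,-1)\}\big).$$
Then $P'$ is $2$-level if and only if every facet of $P$ contains $a_1$ or $a_2$.
\end{lemma}

\begin{proof}
An inequality $f(y)+\theta u\geq0$ in the variables $(y,u)$, with $f$ affine, is valid for $P'$ if and only if $f\geq0$ on $P$ and $-f(a_1)\leq\theta\leq f(a_2)$. It is then a convex combination of the two valid inequalities
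\begin{equation}\label{eq:lifted}
f(y)-f(a_1)u\geq0,\qquad f(y)+f(a_2)u\geq0.
\end{equation}
These depend linearly on $f$. On $\aff(P)$, the function $f$ is a nonnegative combination of facet-defining functions of $P$, which we scale to take the values $0$ and $1$ on the vertices. Hence, within $\aff(P)\times\R$, the polytope $P'$ is described by the inequalities \eqref{eq:lifted} of these functions.

Each such inequality has slack $0$ or $1$ at the vertices of $P\times\{0\}$. At the two new points, it has slacks $0$ and $f(a_1)+f(a_2)$ in some order. If every facet of $P$ contains $a_1$ or $a_2$, then all slacks are $0$ or $1$, and $P'$ is $2$-level by Lemma~\ref{lem:basic}(ii).

Conversely, let $F$ be a facet of $P$ whose function satisfies $f(a_1)=f(a_2)=1$. The inequality $f(y)-u\geq0$ is tight on $F\times\{0\}$ and at $(a_1,1)$, so it defines a facet of $P'$. The points $(a_2,0)$ and $(a_2,-1)$ are vertices of $P'$, since they are the endpoints of the face lying over the vertex $a_2$ of $P$. Their slacks are $1$ and $2$, so $P'$ is not $2$-level. \qed
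\end{proof}

\begin{theorem}\label{thr:V}
Given $W\subseteq\{0,1\}^d$, it is coNP-complete to decide whether $\conv(W)$ is $2$-level.
\end{theorem}

\begin{proof}
A negative answer is certified by a facet-defining inequality that takes at least three values on $W$. Such an inequality has polynomial encoding length, and it is checked by evaluating it on $W$ and computing a rank.

For hardness, let $\varphi$ be sparse, and take $g=m$ and $b=n$ in Lemma~\ref{lem:sizes}. Then $V$ can be computed in polynomial time. Apply Lemma~\ref{lem:twopoints} to $\pi(P_\varphi)$ and its vertices $\pi(a_1),\pi(a_2)$. By Corollary~\ref{cor:twovertices}, the resulting polytope $P'$ is $2$-level if and only if $\varphi$ is unsatisfiable.

Only the last coordinate of $P'$ fails to be $0/1$. For any clause $c$, the coordinate of $\pi$ indexed by the token $(c,2)$ is $0$ at $a_1$ and $1$ at $a_2$. Adding it to the last coordinate is an invertible linear map that turns $P'$ into a $0/1$ polytope. \qed
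\end{proof}

In view of the equivalences in~\cite{GPT,Sullivant}, it is also coNP-complete to decide whether a given set of $0/1$ points has theta rank $1$, or whether its convex hull is compressed.

\subsection{Polytopes given by inequalities}

Let $Q_\varphi$ be the set of points of $H$ that satisfy \eqref{in:lit}--\eqref{in:sel}. It contains $P_\varphi$, and the two are equal exactly when $\varphi$ is unsatisfiable.

\begin{lemma}\label{lem:Q}
Let $\varphi$ be sparse. Then $Q_\varphi$ is bounded, and $y_\ell+y_{\ell'}\leq1$ holds on $Q_\varphi$ for any two literals $\ell,\ell'$ of different variables.
\end{lemma}

\begin{proof}
Let $y\in Q_\varphi$, let $c$ be a clause, and let $Y$ be the set of variables that do not occur in $c$. By \eqref{in:tok},
$$y_t\geq-\sum_{x\in X_t}\min\{y_x,y_{\bar x}\}\qquad\text{for all } t\in T.$$
Summing over $t\in T_c$, and using Lemma~\ref{lem:tokens}(ii) and \eqref{eq:clause}, we get
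$$y_0=y(c)-y(T_c)\leq y(c)+\sum_{x\in Y}\min\{y_x,y_{\bar x}\}.$$
With \eqref{eq:norm} and \eqref{in:lit}, this yields
$$1=y(L)-y_0\geq\sum_{x\in Y}\max\{y_x,y_{\bar x}\}.$$
Two variables occur in at most six clauses together, and $m\geq7$. So both belong to $Y$ for a suitable $c$, which proves the stated inequality.

It follows that the literal entries lie in $[0,1]$, and $y_0$ is bounded by \eqref{eq:norm}. The token entries are bounded below by \eqref{in:tok}, and then bounded above by \eqref{eq:clause}. \qed
\end{proof}

\begin{theorem}\label{thr:H}
Given a rational linear system that defines a polytope, it is coNP-complete to decide whether this polytope is $2$-level.
\end{theorem}

\begin{proof}
A negative answer is certified by a facet-defining inequality of the system and two vertices with different positive slacks. This can be checked by linear programming.

For hardness, let $\varphi$ be sparse, and take $g=b=1$. The system defining $Q_\varphi$ has polynomial size, and it defines a polytope by Lemma~\ref{lem:Q}. If $\varphi$ is unsatisfiable, then $Q_\varphi=P_\varphi$ is $2$-level. It remains to show that $Q_\varphi$ is not $2$-level when some assignment $\beta$ satisfies $\varphi$.

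We first claim that each inequality $y_\ell\geq0$ defines a facet of $Q_\varphi$. Each group is a single clause $c$, and $T_{\{c\},x}=\emptyset$ for a variable $x$ occurring in $c$. So there are no inequalities \eqref{in:sel}. For a large number $M$, define $z$ by $z_\ell=-1$, $z_k=0$ for the other literals, $z_0=-M$, and
$$z_t=\frac{z(c)+M}{|T_c|}\qquad\text{for } t\in T_c.$$
Then $z/(M-1)\in H$. Once all $z_t$ are at least $1$, this point violates $y_\ell\geq0$ and no other inequality of the system. As $Q_\varphi$ is full-dimensional in $H$, the claim follows.

By Lemma~\ref{lem:Q}, $y_\ell\leq 1$ on $Q_\varphi$, and the value $1$ is attained at a literal point. Suppose that $Q_\varphi$ is $2$-level. Then $y_\ell\in\{0,1\}$ for every literal $\ell$ and every vertex $y$ of $Q_\varphi$. By Lemma~\ref{lem:Q} again, at most one variable has a nonzero literal entry in $y$. Hence $y(L\setminus F_\beta)\leq1$ holds at every vertex, and so on all of $Q_\varphi$. But $y^\beta\in Q_\varphi$ and $y^\beta(L\setminus F_\beta)=n/(n-1)>1$, a contradiction. \qed
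\end{proof}

\section{On the Scope of the Results}\label{sec:conclusion}

\subsection{Structure theorems}

A decomposition theorem for a class usually gives short proofs of membership, even before it gives an algorithm. Theorems~\ref{thr:V} and~\ref{thr:H} exclude such proofs for $2$-level polytopes given by one description, unless $\mathrm{NP}=\mathrm{coNP}$. Theorem~\ref{thr:slack} gives a counterpart for slack matrices. If $0/1$ slack matrices had certificates checkable in polynomial time, then every unsatisfiable $3$-CNF formula with $m$ clauses would have a refutation checkable in time $2^{O(\sqrt m\log m)}$.

None of this concerns proper subclasses, such as those recognized in~\cite{ACFFHM}. We do not know the complexity of recognition for centrally symmetric $2$-level polytopes.

\subsection{The size of the reduction}

The reduction in Theorem~\ref{thr:slack} takes subexponential rather than polynomial time. It therefore does not show that recognizing $0/1$ slack matrices is coNP-hard, and our refutation of Conjecture~\ref{conj:main} needs a stronger assumption than $\mathrm{P}\neq\mathrm{NP}$. We do not claim that the exponent in Corollary~\ref{cor:conj} is optimal. Its two factors $\log\log N$ come from the counts $K^{2k}$ of tilings and $g^K$ of selections in Lemma~\ref{lem:sizes}.

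\subsection{Extension complexity}

The construction does not settle the question, raised in~\cite{ACF}, of how large the linear extension complexity of a $2$-level polytope can be. What it shows is that a $2$-level polytope can have polynomially many vertices, and hence a small extended formulation, while its facets encode the solutions of an arbitrary sparse formula.

\end{document}
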